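\documentclass[prd,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,bm}
\newcommand{\E}{{\cal E}}
\newcommand{\B}{{\cal B}}
\newcommand{\HH}{{\cal H}}
\newcommand{\K}{{\cal K}}
\newcommand{\I}{{\cal I}}
\newcommand{\zb}{\bar\zeta}
\newcommand{\dl}{\frac{d}{d\lambda}}
\allowdisplaybreaks
\begin{document}
\title{Integrable motion and deflection of light near a tidally deformed black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a photon that passes close to a black hole in a wide binary, to first
order in the quadrupolar tide and to all orders in the mass of the hole. For a
nonrotating hole in any stationary quadrupolar tide, the motion is completely
integrable. After an explicit canonical transformation the gravitomagnetic tide
disappears, and the gravitoelectric tide makes the photon's angular momentum
move like that of a free rigid body. This gives closed expressions for the
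tidal corrections to the bending, the travel time, the orbital plane and the
shadow, at any inclination. A cumulative bending reported earlier for edge-on
binaries is shown to be absent. We also prove that a Kerr black hole of any
spin keeps a Carter constant for light in an aligned quadrupolar tide, and that
the mechanism fails for every gravitoelectric multipole above the quadrupole.
\end{abstract}
\maketitle

\section{Introduction}

What does a distant companion do to a ray of light that passes close to a black
hole? The companion destroys the spherical symmetry that makes the
Schwarzschild problem solvable, and in general it leaves no axis of symmetry
either. When the ray stays in a weak field, one can expand in the masses. This
was done to linear order by Kopeikin and Sch\"afer \cite{KS}, and to quadratic
order, for rays far outside the orbit, by Br\"ugmann \cite{Brugmann}.

Ahmadi and Sedaghatmanesh \cite{AS} considered a ray that passes one member at a
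distance $R$ much smaller than the separation $D$, and described the other
member by its tide. They took equal masses $M$, a circular edge-on orbit and
the leading order in $M/R$. Their total deflection ranges, with the orbital
phase, from $4(M/R)[1-\pi(R/D)^3]$ to $4(M/R)[1+2\pi(R/D)^3]$.

Analytic work in the strong field has dealt with special rays. Bozza and Sereno
\cite{BS} computed the action of an external field on the distant parts of a
strongly bent ray; they estimated, and then dropped, the part near the hole.
Cardoso and Foschi \cite{CF} found the closed photon orbits for two positions
of the companion. Tidal shifts of the light ring were obtained from
orbit-averaged Hamiltonians in \cite{Camilloni} and, for a Kerr black hole, in
\cite{Cocco}; see also \cite{GKR}. General rays have been traced numerically,
and become chaotic at finite distortion \cite{AMT,Shoom,Grover}. A
perturbatively separable null sector is known for a different, ``spindle''
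deformation of the Kerr metric \cite{Lyu}. We know of no earlier solution for a
general ray in a tide.

In this paper we give that solution at first order in the tide. It rests on one
identity: along every Schwarzschild null geodesic, the tidal Hamiltonian is the
derivative of an elementary function plus a multiple of $\E_{ab}L^aL^b$. Here
$\E_{ab}$ is the gravitoelectric tidal moment and $\bm L$ is the angular
momentum of the photon. The cumulative change in the bending angle then follows
for all impact parameters $b>3\sqrt3M$. For a companion of mass $M_2$, in a
direction $\bm N$, its expansion begins with
\begin{equation}\label{headline}
\delta\alpha=-\frac{M_2}{D^3}\left[1-3(\bm N\cdot\hat{\bm L})^2\right]
\left[\frac43Mb-\frac{75\pi M^4}{16b^2}+O\!\left(\frac{M^5}{b^3}\right)\right].
\end{equation}
All other first-order effects on the path are a precession of its plane and
explicit terms evaluated at its two ends. The tools are standard: Mino's time
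parameter \cite{Mino}, a Lie transformation \cite{Deprit}, and the use of
complex time to exclude constants of motion \cite{Ziglin}. What is new is the
identity, its counterpart for a rotating hole, and their consequences.

Section II specifies the metric. Section III derives the identity and the
constants of motion. Section IV evaluates the delay, the deflection and the
shadow, and compares them with earlier results. Section V treats a rotating
hole and Sec.~VI the higher multipoles. We conclude in Sec.~VII. We set
$G=c=1$.

\section{Tidal field of the companion}

Let $f=1-2M/r$, let $\bm n$ be the unit radial vector, and let $\Omega_{AB}$ be
the metric of the unit sphere. A stationary quadrupolar tide is described by
two symmetric tracefree tensors $\E_{ab}$ and $\B_{ab}$. For vectors $\bm x$
and $\bm y$ we write $\E_{xy}=\E_{ab}x^ay^b$, and similarly for $\B$. In the
Regge--Wheeler gauge, the solution of the linearized vacuum equations that is
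regular on the horizon is \cite{RW,TP,BP}
\begin{subequations}\label{metric}\begin{align}
g_{tt}&=-f-r^2f^2\E_{nn}, &
g_{AB}&=r^2\Omega_{AB}\left[1-(r^2-2M^2)\E_{nn}\right],\\
g_{rr}&=f^{-1}-r^2\E_{nn}, &
g_{tA}&=\tfrac23r^3f\,(\bm n\times\B\bm n)\cdot\partial_A\bm n .
\end{align}\end{subequations}
At leading post-Newtonian order a companion produces \cite{TP}
\begin{equation}\label{moments}
\E_{ab}=\frac{M_2}{D^3}\left(\delta_{ab}-3N_aN_b\right),
\end{equation}
and $\B_{ab}$ is smaller by a factor of the orbital velocity. We keep both
tensors arbitrary, so the mass ratio, eccentricity and inclination are not
restricted. Three remarks fix the scope of the calculation.
\begin{enumerate}
\item All equations hold to first order in the tidal moments. On a fixed finite
segment of a ray, the omitted terms are quadratic in the moments. No expansion
in $M/r$ is made.
\item In a real binary, (\ref{metric}) applies in the tidal zone $r\ll D$. It
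omits the octupole, of relative size $r/D$, and the change of the tide while
the photon crosses this zone.
\item If the main body is a star, the field of its induced multipole moments
must be added. We do not include that separate effect.
\end{enumerate}

\section{Null trajectories and their constants of motion}

We use the Hamiltonian $\HH=\frac12r^2g^{\mu\nu}p_\mu p_\nu$ on the surface
$\HH=0$. Let $E=-p_t$, $\Delta=r^2f$, $L=|\bm L|$ and
$\bm p=\bm L\times\bm n$. The Schwarzschild part is
\begin{equation}
\HH_0=\frac12\left(\Delta p_r^2-\frac{E^2r^4}{\Delta}+L^2\right).
\end{equation}
A dot, or $d/d\lambda$, denotes the derivative along its flow. Thus
$\dot r=\Delta p_r$, and on the null surface
\begin{equation}\label{flow}
\dot r^2=E^2r^4-L^2\Delta,\qquad \ddot r=2E^2r^3-L^2(r-M),\qquad
\dot{\bm n}=\bm p,\qquad \dot{\bm p}=-L^2\bm n .
\end{equation}
The angle in the orbital plane obeys $\dot\phi=L$.

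The perturbation $h_{\mu\nu}$ in (\ref{metric}) contributes
$-\frac12r^2h^{\mu\nu}p_\mu p_\nu$, which is
\begin{equation}
\tfrac12\left[E^2r^4+\dot r^2+(r^2-2M^2)L^2\right]\E_{nn}+\tfrac23Er^3\B_{nL}.
\end{equation}
Adding a first-order multiple of $\HH_0$ only reparametrizes the null rays. We
may therefore use (\ref{flow}) to replace this expression by
\begin{equation}\label{H1}
\HH_1=\left[E^2r^4+M(r-M)L^2\right]\E_{nn}+\tfrac23Er^3\B_{nL}.
\end{equation}

The vectors $\bm n$, $\bm p/L$ and $\bm L/L$ are orthonormal, so the vanishing
trace gives $\E_{pp}=-L^2\E_{nn}-\E_{LL}$. Together with (\ref{flow}), this
yields
\begin{subequations}\label{rules}\begin{gather}
\dot\E_{nn}=2\E_{np},\qquad \dot\E_{np}=-2L^2\E_{nn}-\E_{LL},\qquad
\dot\B_{nL}=\B_{pL},\qquad \dot\B_{pL}=-L^2\B_{nL},\\
\dl(r\dot r)=3E^2r^4-L^2(2r^2-3Mr).
\end{gather}\end{subequations}
Now define
\begin{equation}\label{F}
w=\frac{r^2}{3}-\frac{M^2}{2},\qquad
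F=\frac13r\dot r\,\E_{nn}-w\,\E_{np}
+\frac{1}{3E}\left[\dot r\,\B_{nL}-(r-M)\B_{pL}\right].
\end{equation}
In $\dot F$, the terms in $\E_{np}$ cancel because $dw/dr=2r/3$. The terms in
$\B_{pL}$ cancel as well. What is left is
\begin{equation}
\dot F=\left[\frac13\dl(r\dot r)+2wL^2\right]\E_{nn}+w\,\E_{LL}
+\frac{\ddot r+L^2(r-M)}{3E}\,\B_{nL}.
\end{equation}
By (\ref{flow}) and (\ref{rules}), the coefficients of $\E_{nn}$ and $\B_{nL}$
are exactly those in (\ref{H1}). We have proved that, on the null surface,
\begin{equation}\label{identity}
\HH_1=\dot F-w(r)\,\E_{LL}.
\end{equation}

The derivative is removed by a change of variables. For any phase space
function $X$, put $\tilde X=X+\{F,X\}$. This transformation is canonical to
first order, it preserves $E$, and it gives $\tilde\HH_0=\HH_0+\dot F$. The
null geodesics of (\ref{metric}) are therefore the zero-energy orbits of
\begin{equation}\label{normal}
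\HH=\frac12\left(\Delta p_r^2-\frac{E^2r^4}{\Delta}+L^2\right)-w(r)\,\E_{LL},
\end{equation}
where all variables are the transformed ones. The moment $\B_{ab}$ has
disappeared, and the angles enter only through $L^2$ and $\E_{LL}$. These two
functions commute with each other, with $E$ and with $\HH$. They are independent
if $\E_{ab}\ne0$, and if $\E_{ab}=0$ the whole vector $\bm L$ is conserved. In
either case the motion is completely integrable.

In the original variables the first constant is
\begin{equation}\label{Lambda}
\tilde L^2=L^2+\frac43r\dot r\,\E_{np}+2w\left(2L^2\E_{nn}+\E_{LL}\right)
+\frac{2}{3E}\left[\dot r\,\B_{pL}+(r-M)L^2\B_{nL}\right].
\end{equation}
The second is $\E_{ab}\tilde L^a\tilde L^b$, with
$\tilde{\bm L}=\bm L+\{F,\bm L\}$. If $\B_{ab}=0$, then $F$ is linear in the
momenta and generates an ordinary change of coordinates. Both constants are
then quadratic in the momenta, and so define conformal Killing tensors to first
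order.

The equations of motion of (\ref{normal}) reduce to quadratures:
\begin{equation}\label{quadratures}
\left(\frac{dr}{d\lambda}\right)^2=E^2r^4-\Delta\left(L^2-2w\,\E_{LL}\right),
\qquad
\frac{d\bm L}{d\lambda}=2w\,\bm L\times\E\bm L,
\end{equation}
and $\bm n$ rotates with angular velocity $\partial\HH/\partial\bm L$. In terms
of the parameter $2\int w\,d\lambda$, the second equation is Euler's equation
for a free rigid body. Its inverse inertia tensor is $\E_{ab}$ plus any
multiple of $\delta_{ab}$.

\section{Cumulative changes of the path}

Write $b=L/E$ and $\eta=\E_{LL}/L^2$, and let a hat denote a unit vector. The
growth of $w$ at large $r$ is itself a boundary effect, because (\ref{flow})
gives $d(\dot r/r)/d\lambda=E^2r^2-ML^2/r$. Hence (\ref{identity}) is
equivalent to
\begin{equation}\label{identity2}
\HH_1=\dot F_*-v\,\E_{LL},\qquad
F_*=F-\frac{\dot r}{3E^2r}\,\E_{LL},\qquad
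v=\frac{Mb^2}{3r}-\frac{M^2}{2}.
\end{equation}
Using $F_*$ in place of $F$ replaces $w$ by $v$ in (\ref{normal}) and leaves
(\ref{Lambda}) unchanged. The new remainder is bounded at large $r$ and
vanishes for $M=0$. We call its effects \emph{cumulative}, and those of $F_*$
\emph{end terms}.

This split is unique in the following sense. Consider generating functions that
are rational in $r$ and $\dot r$ and polynomial in $\bm n$ and $\bm p$, with
coefficients depending on $E$ and $\bm L$. Suppose that two of them leave
remainders linear in $u=1/r$ and independent of $\phi$. The $\phi$-independent
part $G$ of their difference then obeys $dG/d\phi=c+c'u$ along the ray. For
$M>0$ and $b\neq3\sqrt3M$, $u(\phi)$ is an elliptic function with one double
pole per cell. So $G$ is an elliptic function with at most one simple pole per
cell, and must be constant. Thus $c=c'=0$. A stationary gauge transformation
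adds $d(\xi^\mu p_\mu)/d\lambda$ to $\HH_1$. It therefore cannot change $v$ if
$\xi^\mu$ is rational in $r$ and polynomial in $\bm n$.

All cumulative effects are governed by one integral along the unperturbed ray,
\begin{equation}\label{I}
\I=\int v\,d\phi=\frac13Mb^2U-\frac12M^2\Phi,\qquad
\Phi=\int d\phi,\qquad U=\int\frac{d\phi}{r}.
\end{equation}
There are three such effects.
\begin{enumerate}
\item \emph{Delay.} Between two fixed points that are not conjugate, the action
$\int(p_i\dot x^i-\HH)\,d\lambda$ is stationary and equals $E$ times the travel
time $T$. Its first-order change is $-\int\HH_1d\lambda$, so
\begin{equation}\label{delay}
\delta T=b\,\eta\,\I-\frac{1}{E}\Big[F_*\Big]_{\rm source}^{\rm observer}.
\end{equation}
The gradients of $\delta T$ at the two points give the changes in the
directions of emission and reception.
\item \emph{Precession.} The part of $\partial\HH/\partial\bm L$ orthogonal to
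$\bm L$ is $-2v(\E\bm L)_\perp$. It rotates the transformed orbit by the vector
$-2\I(\E\hat{\bm L})_\perp$, so that
\begin{equation}\label{precession}
\delta\hat{\bm L}=2\I\;\hat{\bm L}\times\E\hat{\bm L}.
\end{equation}
\item \emph{Bending.} The angle swept about $\bm L$ is
$-\partial_L\int p_r\,dr$, taken at fixed $E$, $\eta$ and end radii. The tide
changes the radial action by $\E_{LL}\int v\,d\lambda=L\eta\I$, and hence the
angle by
\begin{equation}\label{bending}
\delta\alpha=-\eta\,\frac{\partial(b\I)}{\partial b}.
\end{equation}
\end{enumerate}
To propagate a ray, one transforms its initial data with $F_*$, applies the
Schwarzschild motion corrected by (\ref{precession}) and (\ref{bending}), and
transforms back. In these two equations $b$ and the end radii are the
transformed ones.

For a scattered ray, $\I$ converges as both ends recede, with an error
$O(Mb^2/r)$. The cumulative effects thus saturate inside the tidal zone when
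$b\ll D$, and we now take this limit. Let $r_0$ be the largest root of
$r^3=b^2(r-2M)$, and put
\begin{equation}
Q=\sqrt{(r_0-2M)(r_0+6M)},\qquad k^2=\frac{Q-r_0+6M}{2Q},\qquad
\sin^2\chi=\frac{Q-r_0+2M}{Q-r_0+6M}.
\end{equation}
In terms of the Legendre integrals $\mathsf F$ and $\mathsf E$ of modulus $k$,
Appendix A gives
\begin{subequations}\label{elliptic}\begin{align}
\Phi&=4\sqrt{r_0/Q}\,\left[\mathsf F(\pi/2)-\mathsf F(\chi)\right],\\
U&=\frac{r_0-2M+Q}{4Mr_0}\,\Phi
-\frac2M\sqrt{Q/r_0}\,\left[\mathsf E(\pi/2)-\mathsf E(\chi)\right].
\end{align}\end{subequations}
Here $\Phi-\pi$ is Darwin's deflection angle \cite{Darwin}. The same appendix
shows that
\begin{equation}\label{GM}
b\frac{dU}{db}=-\frac{2b+3M\Phi-9M^2U}{b^2-27M^2},\qquad
b\frac{d\Phi}{db}=MU+3Mb\frac{dU}{db}.
\end{equation}
Substitution in (\ref{bending}) gives the cumulative tidal bending for every
$b>3\sqrt3M$:
\begin{equation}\label{main}
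\delta\alpha=-\eta\left[\left(b^2+\frac52M^2\right)MU-\frac32M^2\Phi-\frac23Mb
-\frac{15M^3}{2}\,\frac{2b+3M\Phi-9M^2U}{b^2-27M^2}\right].
\end{equation}

In the weak field, (\ref{GM}) with $\Phi\to\pi$ and $bU\to2$ generates the
series
\begin{equation}
\Phi=\pi+\frac{4M}{b}+\frac{15\pi M^2}{4b^2}+\dots,\qquad
bU=2+\frac{3\pi M}{2b}+\frac{16M^2}{b^2}+\frac{315\pi M^3}{16b^3}+\dots
\end{equation}
It follows that
\begin{equation}
\I=\frac23Mb+\frac{10M^3}{3b}+\frac{75\pi M^4}{16b^2}
+O\!\left(\frac{M^5}{b^3}\right),
\end{equation}
and (\ref{bending}) and (\ref{moments}) give (\ref{headline}).

In the edge-on geometry of \cite{AS}, $\bm N\perp\bm L$ and $\eta=M_2/D^3$. The
plane does not precess, and the cumulative bending does not depend on the
orbital phase. In particular there is no term of order $\pi M_2b^2/D^3$, in
disagreement with \cite{AS}. That term does not involve the mass of the main
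body, so it can be tested at $M=0$. The metric (\ref{metric}) then has
refractive index $1-\E_{ab}x^ax^b$. Along the line $\bm x=\bm b+s\bm k$, the
direction of the ray changes by
\begin{equation}
-2\int_{s_1}^{s_2}(\E\bm x)_\perp\,ds
=-2(s_2-s_1)(\E\bm b)_\perp-(s_2^2-s_1^2)(\E\bm k)_\perp .
\end{equation}
This consists of end terms only, as (\ref{identity2}) requires.

Near the photon sphere, (\ref{main}) has a pole at $b=3\sqrt3M$, which signals a
shift of the critical impact parameter. There it is better to use
(\ref{quadratures}) directly, with the variables generated by $F$. The radial
equation reads
\begin{equation}
(du/d\lambda)^2=E^2-L^2(u^2-2Mu^3)(1-2w\eta).
\end{equation}
Its right side has a double zero when
\begin{equation}\label{critical}
\tilde r=3M(1-2M^2\eta),\qquad
\frac{\tilde L}{E}=3\sqrt3M\left(1+\frac52M^2\eta\right).
\end{equation}
Since $\eta$ is conserved, there is a trapped ray for every initial orbital
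plane. Radial perturbations of this ray grow at the rate
$L(1+\frac52M^2\eta)$, while it circles at the rate $L(1-5M^2\eta)$. The
Lyapunov exponent per radian is therefore $1+\frac{15}2M^2\eta$. The plane
precesses by $10\pi M^2\hat{\bm L}\times\E\hat{\bm L}$ per revolution. In the
original coordinates the ray lies at
\begin{equation}
r=\tilde r+\frac{\partial F}{\partial p_r}
=3M+3M^3\left(\E_{nn}-2\eta+\sqrt3\,\B_{n\hat L}\right).
\end{equation}
These formulas contain the two cases solved in \cite{CF}. With
$\epsilon=M^2M_2/D^3$, a polar companion gives $r=3M(1+5\epsilon)$ and
$b=3\sqrt3M(1-5\epsilon)$. A companion in the plane of the ray gives
$r/M=3-\epsilon(15+9\cos2\phi)/2$. Both agree with that paper.

The constant (\ref{Lambda}) also determines the shadow. An observer at rest at
$(r,\bm n)$ measures the angle $\vartheta$ between a ray and the radial
direction. Projecting the momentum on the observer's rest frame gives
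\begin{equation}
\sin^2\vartheta=\frac{f}{r^2E^2}\left(L^2+\frac43Er^3\B_{nL}\right)
\left[1+2(r^2-Mr-M^2)\E_{nn}\right].
\end{equation}
The edge of the shadow is formed by rays that come from the trapped set and so
satisfy the second equation in (\ref{critical}). Let $b_0=3\sqrt3M$ and
$\sigma=\sqrt{r(r+6M)}$. On these rays $\dot r/L=(r-3M)\sigma/b_0$ at zeroth
order. Eliminating $L^2$ with (\ref{Lambda}), we obtain
\begin{subequations}\label{shadow}\begin{align}
\sin^2\vartheta&=\frac{b_0^2f}{r^2}\left[1+\frac23(r-3M)\,{\cal S}\right],\\
{\cal S}&=r\,\E_{nn}-(r+3M)\E_{\hat L\hat L}-\frac{2r\sigma}{b_0}\E_{n\hat p}
+\frac{2r^2+6Mr-9M^2}{b_0}\B_{n\hat L}-\sigma\B_{\hat p\hat L}.
\end{align}\end{subequations}
The edge is traced as $\hat{\bm p}$, the transverse direction of the arriving
photon, turns about $\bm n$. Only the zeroth, first and second harmonics of
this angle occur. They describe a change of size, a displacement and an
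elliptical distortion.

\section{A rotating main body}

We now show that integrability survives for a Kerr black hole of any spin $a$,
provided the tide is symmetric about the spin axis. In Boyer--Lindquist
coordinates, let $\Delta=r^2-2Mr+a^2$, $\zeta=r-ia\cos\theta$ and
$\Sigma=\zeta\zb$. We need the Kinnersley vectors
\begin{equation}
l^\mu=\left(\frac{r^2+a^2}{\Delta},1,0,\frac a\Delta\right),\qquad
m^\mu=\frac{1}{\sqrt2\,\zb}\left(ia\sin\theta,0,1,\frac{i}{\sin\theta}\right).
\end{equation}
Every solution $\Psi$ of the Teukolsky equation of spin $-2$ generates a vacuum
perturbation $h_{\mu\nu}={\rm Re}\,\hat h_{\mu\nu}$
\cite{Chrzanowski,KC,Wald}; the operator is displayed in Eq.~(3.5a) of
\cite{Cocco}. For $\Psi=\Psi(r,\theta)$, and with
${\cal L}_j=\partial_\theta+j\cot\theta$, it reads
\begin{align}\label{CCK}
\hat h_{\mu\nu}={}&-\frac{l_\mu l_\nu}{2\zb^2}
\left({\cal L}_1-\frac{2\zeta_{,\theta}}{\zeta}\right){\cal L}_2\Psi
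-m_\mu m_\nu\left(\partial_r-\frac2\zeta\right)\partial_r\Psi\nonumber\\
&+\frac{\sqrt2\,l_{(\mu}m_{\nu)}}{\zb}
\left(\partial_r{\cal L}_2-\frac{\Sigma_{,r}}{\Sigma}{\cal L}_2
-\frac{\Sigma_{,\theta}}{\Sigma}\partial_r\right)\Psi .
\end{align}
The aligned quadrupolar tide is $\Psi=\kappa\Delta^2\sin^2\theta$, for which
(\ref{CCK}) is regular on the future horizon and on the axis. The behavior of
$h_{tt}$ at large $r$ shows that ${\rm Re}\,\kappa=\E_0/4$, where
$\E_{ab}=\E_0\,{\rm diag}(-\frac12,-\frac12,1)$. The imaginary part of $\kappa$
is the gravitomagnetic tide.

We take $\HH=\frac12\Sigma g^{\mu\nu}p_\mu p_\nu$. Its unperturbed part is
$\HH_0=\frac12(\Delta p_r^2-K_r^2/\Delta+\K)$, where \cite{Carter}
\begin{equation}
K_r=E(r^2+a^2)-aL_z,\qquad \K=p_\theta^2+\frac{\Pi^2}{\sin^2\theta},\qquad
\Pi=L_z-aE\sin^2\theta .
\end{equation}
Appendix B constructs an explicit function $F$ such that, on the null surface,
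\begin{subequations}\label{Kerridentity}\begin{align}
\HH_1&=\dot F-\frac{\E_0}{2}
\left[\Gamma\,\Sigma-M^2\left(2\Pi^2-\K\sin^2\theta\right)\right],\\
\Gamma&=L_z^2-\frac13\K+\frac83aE(aE-L_z).
\end{align}\end{subequations}
As in Sec.~III, we remove $\dot F$ by a canonical transformation. The
gravitomagnetic tide again disappears. Because $\Sigma=r^2+a^2\cos^2\theta$, the
remainder separates. In the transformed variables, define
\begin{equation}\label{Carter}
\K_*=\K-\E_0\left[\Gamma a^2\cos^2\theta
-M^2\left(2\Pi^2-\K\sin^2\theta\right)\right].
\end{equation}
To first order we may replace $\K$ by $\K_*$ inside $\Gamma$. The Hamiltonian
then depends on $\theta$ and $p_\theta$ only through $\K_*$. Hence $\K_*$ is
conserved and commutes with $E$ and $L_z$. For real $\kappa$ the function $F$ is
linear in the momenta, and $\K_*$ defines a conformal Killing tensor to first
order.

The null condition becomes
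\begin{equation}\label{Kerrradial}
(\Delta p_r)^2=K_r^2-\Delta\left(\K_*-\E_0\Gamma r^2\right).
\end{equation}
This is Carter's radial equation for a particle of squared mass $-\E_0\Gamma$.
A trapped ray corresponds to an extremum of $K_r^2/\Delta+\E_0\Gamma r^2$. If a
nondegenerate trapped ray of the Kerr metric has radius $r_c$ and constant
$\K_c(E,L_z)$, the perturbed one therefore has
\begin{equation}
\K_*=\K_c(E,L_z)+\E_0\Gamma r_c^2 .
\end{equation}
This describes the whole photon shell, including the rays outside the
equatorial plane.

As a check, let $a\to0$. Then $\frac32\E_0\Gamma=\E_{LL}$. With $y=\cos\theta$
we have $d(y\dot y)/d\lambda=L^2-L_z^2-2L^2y^2$, so $2\Pi^2-\K\sin^2\theta$
equals $\frac32\Gamma$ up to a derivative. The remainder in
(\ref{Kerridentity}) becomes $-w\,\E_{LL}$, in agreement with
(\ref{identity}), which was derived in a different gauge.

\section{Higher tidal multipoles}

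The cancellation in (\ref{identity}) is special to the quadrupole. Return to
$a=0$, and consider a static gravitoelectric tide whose angular dependence is a
nonzero spherical harmonic $Y$ of degree $\ell$. Let
$R(r)=r^\ell-\ell Mr^{\ell-1}+O(M^2)$ be the monic multiple of the Legendre
polynomial $P_\ell(r/M-1)$. The regular perturbation is \cite{RW,BP}
\begin{equation}
h_{tt}=f^2h_{rr}=f\Delta R_{,rr}Y,\qquad
h_{AB}=r^2\left(\Delta R_{,rr}+2MR_{,r}\right)Y\,\Omega_{AB}.
\end{equation}
The steps that led to (\ref{H1}) now give
\begin{equation}\label{W}
\HH_1=-L^2WY,\qquad W=r^4R_{,rr}/b^2+MR_{,r}.
\end{equation}

Suppose that $L^2+\Lambda$ is conserved to first order, where $\Lambda$ is
rational in $r$ and $\dot r$ and polynomial in $\bm n$ and $\bm p$, as in
(\ref{Lambda}). Then $d\Lambda/d\phi=-2L^2W\partial_\phi Y$ along the ray. On
almost every orbital plane, $Y$ contains the harmonic $e^{i\ell\phi}$. Indeed,
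its coefficient is the contraction of the tracefree tensor of $Y$ with $\ell$
copies of a complex null vector in that plane, and such products span the
tracefree tensors. Taking this harmonic, we find that $We^{i\ell\phi}$ is the
derivative of a meromorphic function of $\phi$. All its residues must then
vanish.

Choose $\phi=0$ at $r=\infty$ and set $b=1$. The residue there is a polynomial
in $M$. Appendix C shows that its linear coefficient is
\begin{equation}\label{residue}
-\frac{\ell(\ell-1)^2(\ell-2)}{(\ell+1)(2\ell-1)}\binom{2\ell}{\ell}
\left(\frac i2\right)^\ell .
\end{equation}
For $\ell\ge3$ the residue is therefore nonzero, except at finitely many values
of $M/b$, and no such $\Lambda$ exists. Physically, the residue is the
coefficient of a term in $\ln r$ in the time delay. For $\ell=2$ the logarithm
is absent, which is why the cumulative effects in Sec.~IV do not depend on a
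matching radius.

\section{Summary and conclusions}

We have solved the motion of light around a nonrotating black hole in a general
stationary quadrupolar tide, to first order in the tide. The motion has two
hidden constants. The delay, precession, bending and shadow are given by
(\ref{delay}), (\ref{precession}), (\ref{main}) and (\ref{shadow}), without a
weak-field approximation and for any orientation of the binary. A Kerr black
hole in an aligned tide keeps the Carter constant (\ref{Carter}). In a tide of
higher gravitoelectric multipole order, $L^2$ has no conserved deformation of
the same kind. The chaos seen in \cite{Shoom} at finite quadrupolar distortion
does not conflict with these results, which are limited to first order.

The cumulative bending is far too small for stellar astrometry. For two solar
masses one astronomical unit apart, seen edge-on, and a ray at one solar
radius, (\ref{headline}) gives about $6\times10^{-19}$ rad. The companion acts
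mainly on the distant parts of the ray, as argued in \cite{BS}. Our formulas
are most relevant near the photon sphere, where the pole in (\ref{main})
amplifies the tidal effect.

Two problems remain open here. We have not matched the end terms to the field
of the moving binary outside the tidal zone. That step is needed for the total
deflection between a source and an observer at infinity. We have also not
treated a Kerr black hole in a tide that is not symmetric about its spin axis.

\appendix
\section{The integrals $\Phi$ and $U$}

With a prime denoting $d/d\phi$, the unperturbed orbit obeys
\begin{equation}
u'^2=b^{-2}-u^2+2Mu^3=2M(u-u_1)(u_2-u)(u_3-u),
\end{equation}
where $u_2=1/r_0$ and $u_{1,3}=(r_0-2M\mp Q)/(4Mr_0)$. Substitute
$u=u_1+(u_2-u_1)\sin^2\psi$. Then
\begin{equation}
d\phi=\frac{2\sqrt{r_0/Q}\;d\psi}{\sqrt{1-k^2\sin^2\psi}},\qquad
u=u_3-\frac{Q}{2Mr_0}\left(1-k^2\sin^2\psi\right).
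\end{equation}
Each half of the ray covers $\chi\le\psi\le\pi/2$, which gives
(\ref{elliptic}). For a half that ends at a finite radius, $\chi$ is replaced
by the value of $\psi$ at that radius.

To differentiate with respect to $b$, deform the path into a contour in the $u$
plane that starts at $0$, circles $u_2$ and returns to $0$. Let
$I_j=\int u^ju'^{-2}d\phi$ along this contour. Then $b\,d\Phi/db=I_0/b^2$ and
$b\,dU/db=I_1/b^2$. Integrating
\begin{equation}
(u^j/u')'=ju^{j-1}+u^j(u-3Mu^2)/u'^2
\end{equation}
for $j=0,1,2$, with $u'=\pm1/b$ at the two ends, gives
\begin{equation}
I_1-3MI_2=-2b,\qquad I_2-3MI_3=-\Phi,\qquad I_3-3MI_4=-2U.
\end{equation}
The orbit equation supplies two more relations,
\begin{equation}
I_0/b^2-I_2+2MI_3=\Phi,\qquad I_1/b^2-I_3+2MI_4=U.
\end{equation}
Hence $I_0/b^2=MI_3$, $3I_1/b^2=I_3-U$ and $9M^2I_3=3M\Phi+I_1+2b$. Eliminating
$I_3$ gives (\ref{GM}).

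\section{The identity in the Kerr spacetime}

Put $q=ia\cos\theta$, so that $\zeta=r-q$, $\zb=r+q$ and $\Sigma=r^2-q^2$.
Define
\begin{equation}
\rho=r-M,\qquad \Delta_q=q^2+a^2,\qquad J=a(aE-L_z),\qquad K_q=Eq^2+J=-a\Pi .
\end{equation}
Then $K_r=Er^2+J$, and the unperturbed null geodesics obey
\begin{equation}\label{Kerrflow}
\dot r^2=K_r^2-\K\Delta,\quad \dot q^2=K_q^2-\K\Delta_q,\quad
\ddot r=2ErK_r-\K\rho,\quad \ddot q=2EqK_q-\K q .
\end{equation}
Let $X=\dot r-K_r$ and $Z=\dot q-K_q$. We have $l^\mu p_\mu=X/\Delta$ and
$m^\mu p_\mu=iZ/(\sqrt2\,a\zb\sin\theta)$. Contracting (\ref{CCK}) with the
momentum gives $\HH_1=-a^{-2}\,{\rm Re}(\kappa V)$, where
$V=c_1X^2+c_2Z^2+c_3XZ$ and
\begin{equation}
c_1=\frac{\zeta(a^2+3q^2)+2q\Delta_q}{\zb},\quad
c_2=\frac{\zeta(\Delta+2\rho^2)-2\rho\Delta}{\zb},\quad
c_3=\frac{8q\rho\zeta}{\zb}+\frac{4q(\rho\Delta_q-r\Delta)}{\zb^2}.
\end{equation}
We reduce $V$ by subtracting four derivatives.

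\emph{Step 1: the poles at $\zb=0$.} Let $\gamma_1(q)=2(q^4-a^4)$ and
$\gamma_2(r)=2(a^2-r^2)\Delta$, with primes denoting their derivatives. With
$\beta_3=6\Sigma+4M(q-2r)$, the coefficients can be written as
\begin{equation}
c_1=a^2+3q^2-\frac{\gamma_1'}{2\zb},\quad
c_2=-\Delta-2\rho^2-\frac{\gamma_2'}{2\zb},\quad
c_3=\beta_3+\frac{\gamma_1'+\gamma_2'}{\zb}-\frac{\gamma_1+\gamma_2}{\zb^2}.
\end{equation}
Equation (\ref{Kerrflow}) implies
\begin{equation}
X^2=-2K_rX-\K\Delta,\quad Z^2=-2K_qZ-\K\Delta_q,\quad
\dot X=-2ErX-\K\rho,\quad \dot Z=-2EqZ-\K q .
\end{equation}
Set $G_1=(\gamma_1X+\gamma_2Z)/\zb$ and use $K_r-K_q=E\zeta\zb$. The result is
\begin{equation}\label{step1}
V-\dot G_1=\beta_3XZ+\beta_1X+\beta_2Z-\beta_0\K,
\end{equation}
with the polynomial coefficients
\begin{subequations}\begin{align}
\beta_1&=-2(a^2+3q^2)K_r+E(\gamma_1+\zeta\gamma_1'),\\
\beta_2&=2(\Delta+2\rho^2)K_q+E(\gamma_2-\zeta\gamma_2'),\\
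\beta_0&=c_1\Delta+c_2\Delta_q-\frac{\gamma_1\rho+\gamma_2q}{\zb}
+\frac{\gamma_1\Delta+\gamma_2\Delta_q}{\zb^2}\nonumber\\
&=2q\left[r\Sigma+M(q^2+qr-2r^2)-M^2q\right]+2Ma^2(r+q-M).
\end{align}\end{subequations}

\emph{Step 2: the terms linear in the velocities.} In (\ref{step1}) these are
$(\beta_1-\beta_3K_q)\dot r+(\beta_2-\beta_3K_r)\dot q$. The two coefficients
are the partial derivatives, with respect to $r$ and $q$, of
\begin{align}
G_2={}&E\left[-4r\rho q^2\zeta-\tfrac23a^2(r^3-q^3)-2a^4\zeta-2Ma^2q^2
+\tfrac43M^2q^3\right]\nonumber\\
&+J\left[-2(r^3-q^3)+(4Mr-2a^2)\zeta-2Mq^2+4M^2q\right].
\end{align}
Thus $V-\dot G_1-\dot G_2=\beta_3\dot r\dot q+S_1$, where
$S_1=\beta_3K_rK_q-\beta_1K_r-\beta_2K_q-\beta_0\K$.

\emph{Step 3: the terms that couple $r$ and $q$.} Take
\begin{equation}
G_3=g_1\dot r+g_2\dot q,\qquad g_1=2q\left(q\zeta+J/E\right),\qquad
g_2=2r\left[(r-2M)\zeta-J/E\right].
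\end{equation}
Since $g_{1,q}+g_{2,r}=\beta_3$, we have $\dot G_3=\beta_3\dot r\dot q+S_2$,
where $S_2=g_{1,r}\dot r^2+g_1\ddot r+g_{2,q}\dot q^2+g_2\ddot q$. Expanding
with (\ref{Kerrflow}) gives
\begin{subequations}\begin{align}
S_1={}&\Xi+E^2\left[2a^2(r^4-q^4)+2a^4\Sigma+4Ma^2q^3-4M^2q^4\right]
+4EJ\left[a^2\Sigma+Mq^3+Ma^2q-2M^2q^2\right]\nonumber\\
&+4MJ^2(r+q-M)-2M\K\left[q^3-Mq^2+a^2(r+q-M)\right],\\
S_2={}&\Xi+2M\K q\left(J/E-q^2\right)+2(J^2-a^2\K)(2Mr-\Sigma).
\end{align}\end{subequations}
The terms that couple $r$ and $q$ are the same in both expressions:
\begin{equation}
\Xi=E^2\left(6r^2q^2\Sigma+12Mrq^4-8Mr^2q^3\right)
+8EJrq\left[\Sigma+M(2q-r)\right]-2\K rq\left[\Sigma+M(q-2r)\right].
\end{equation}
They cancel in the difference, which is
\begin{align}
S_1-S_2={}&2a^2E^2(r^4-q^4)+2Ma^2\K r+2\left[(J+a^2E)^2-a^2\K\right]\Sigma
\nonumber\\
&+2M(a^2+J/E)\,\ddot q-2M^2(2K_q^2-\K\Delta_q).
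\end{align}

\emph{Step 4: simplification of the remainder.} By (\ref{Kerrflow}),
\begin{equation}
\dl(r\dot r-q\dot q)=3E^2(r^4-q^4)+2(2EJ-\K)\Sigma+3M\K r .
\end{equation}
Take $G_4=\frac23a^2(r\dot r-q\dot q)+2M(a^2+J/E)\dot q$, and let
$G=G_1+G_2+G_3+G_4$. Using $(J+a^2E)^2=a^2(L_z^2+4EJ)$, we arrive at
\begin{equation}
V=\dot G+2a^2\Gamma\,\Sigma-2M^2\left(2K_q^2-\K\Delta_q\right).
\end{equation}
The last two terms are real, and $\Delta_q=a^2\sin^2\theta$. This proves
(\ref{Kerridentity}) with $F=-a^{-2}\,{\rm Re}(\kappa G)$. For $E\ne0$, the
function $F$ is smooth outside the horizon, including on the axis. The only
part of $G$ that is not linear in the momenta is
$2(J/E)(q\dot r-\rho\dot q)$. It is purely imaginary, so it drops out of $F$
when $\kappa$ is real.

\section{The residue at infinity}

For $b=1$, the solution of $u''+u=3Mu^2$ with $u(0)=0$ and $u'(0)=1$ is
\begin{equation}
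u=\sin\phi+M(1-\cos\phi)^2+O(M^2).
\end{equation}
Its Taylor coefficients in $\phi$ are polynomials in $M$, and hence so is the
residue. From (\ref{W}),
\begin{equation}
W/\ell=(\ell-1)r^{\ell+2}-M(\ell-1)(\ell-2)r^{\ell+1}+Mr^{\ell-1}+O(M^2).
\end{equation}
Put $\tau=\cot\phi$ and $s=1/\sin\phi=\sqrt{1+\tau^2}$. Then
$d\phi=-d\tau/s^2$, $s\,e^{i\phi}=\tau+i$ and $s(1-\cos\phi)=s-\tau$. The
residue is the coefficient of $1/\tau$ in the expansion of $We^{i\ell\phi}/s^2$
at large $\tau$. The part of this function that is linear in $M$ is a
polynomial in $\tau$ plus
\begin{equation}
\ell M(\tau+i)^\ell\left[-2(\ell-1)(\ell+2)s+4(\ell-1)s^{-1}+s^{-3}\right].
\end{equation}
Since $s^2=(\tau+i)^2[1-2i/(\tau+i)]$, the coefficient of $1/\tau$ in
$(\tau+i)^\ell s^j$ is $C_j=\binom{j/2}{\ell+j+1}(-2i)^{\ell+j+1}$. In
particular,
\begin{equation}
C_{-1}=\binom{2\ell}{\ell}\left(\frac i2\right)^\ell,\qquad
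C_1=\frac{2\ell+1}{(\ell+1)(\ell+2)}\,C_{-1},\qquad
C_{-3}=-\frac{\ell(\ell-1)}{2\ell-1}\,C_{-1}.
\end{equation}
The coefficient of $M$ in the residue is therefore
\begin{equation}
\ell(\ell-1)\left[\frac{2}{\ell+1}-\frac{\ell}{2\ell-1}\right]C_{-1},
\end{equation}
which equals (\ref{residue}).

\end{document}
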